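\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\rU}{\mathrm U}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
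\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{property}[theorem]{Property}

\title[The conjugation representation]{The conjugation representation of a simple group over a local field: Roth's problem and toric periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the conjugation representation of a non-compact adjoint simple group with its regular representation. Over $\R$ they are equivalent if and only if the group is not Hermitian of non-tube type. Over a $p$-adic field they are equivalent outside four families of small rank, each of which contains counterexamples.
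\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article, we study which representations of a simple group $G$ over a local field occur in the action $\gamma_G$ of $G$ on $L^2(G)$ by conjugation. For finite groups, Roth \cite{Roth} considered the conjecture that every representation trivial on the center occurs. It is false in general \cite{Formanek}. Heide, Saxl, Tiep and Zalesski \cite{HSTZ} proved that it holds for the finite simple groups of Lie type, except for $\mathrm{PSU}_n(q)$ with $n\ge3$ prime to $2(q+1)$. For locally compact groups the problem is to compare $\gamma_G$ with the regular representation of $G$ modulo its center; see \cite{Moskowitz,Kaniuth,KM}. For reductive groups it concerns the spaces $L^2(G/T)$, with $T$ a maximal torus. Over $\R$, general results show that these are tempered \cite{BK} and describe their spectra asymptotically \cite{HO}, but do not say exactly which representations occur.

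Let $G$ be non-compact, adjoint and simple over a local field of characteristic zero, with regular representation $\lambda_G$. We prove the following.
\begin{enumerate}
\item If $G$ is a connected Lie group, then $\gamma_G\cong\lambda_G$ if and only if $G$ is not Hermitian of non-tube type. We also determine $\gamma_G$ in the non-tube case (Theorem~\ref{thm:real}).
\item If $G$ is $p$-adic, then $\gamma_G\cong\lambda_G$ unless $G$ is $\PU_3$, the non-quasi-split $\PU_4$, the form of $D_5$ of relative rank one, or $\PU_5$. The equivalence fails for every group in the first three families, and for unramified $\PU_5$ with $p$ odd (Theorem~\ref{thm:padic}). We do not decide the remaining groups $\PU_5$.
\item For $G$ quasi-split and $p$-adic, every infinite-dimensional irreducible smooth representation has a non-zero linear form invariant under some maximal torus if and only if $G$ is not an odd unitary group (Corollary~\ref{cor:quasisplit}). If $G\ne\PGL_2$, a generic representation has every character of every maximal torus as a quotient (Theorem~\ref{thm:generic}). So the obstruction found by Tunnell and Saito \cite{Tunnell,Saito} disappears in higher rank.
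\end{enumerate}

For the positive results on $\gamma_G$, we make a maximal torus act faithfully on an abelian unipotent subgroup and apply Mackey's theory \cite{Mackey} (\S\ref{sec:mackey}). This is always possible when the relative root system is reduced. Otherwise a compact kernel remains, and we look for its invariants in Heisenberg representations (\S\ref{sec:invariants}). The $p$-adic counterexamples are found using theta lifts from a compact group and the conservation relations of Sun and Zhu \cite{SZ} (\S\ref{sec:four}). For generic representations we use vectors localized at a regular nilpotent element, an idea taken from \cite{Rodier,MW} and, for periods, from \cite{NV}.

\section{Preliminaries}

Let $F$ be a local field of characteristic zero and $\psi$ a non-trivial character of $F$. Let $\bG$ be an adjoint, absolutely simple, isotropic $F$-group, with Lie algebra $\fg$ and Killing form $\langle\,,\rangle$. We put $G=\bG(F)$ if $F$ is $p$-adic, and $G=\bG(F)^\circ$ if $F$ is archimedean. A \emph{maximal torus} of $G$ is a subgroup $T=\bT(F)\cap G$, where $\bT$ is a maximal $F$-torus. The same convention applies to other algebraic subgroups.

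\subsection{The conjugation representation}

For unitary representations, write $\rho\prec\rho'$ if $\rho$ embeds in the countable multiple $\infty\cdot\rho'$. Write $\rho\approx\rho'$ if also $\rho'\prec\rho$. Induction preserves both relations. The Weyl integration formula gives
\begin{equation}\label{eq:weyl}
\gamma_G\cong\infty\cdot\bigoplus_T L^2(G/T),
\end{equation}
where $T$ runs over the finitely many conjugacy classes of maximal tori.

\begin{property}[Roth]\label{roth}
We have $\lambda_G\prec\gamma_G$.
\end{property}

This property makes sense for any open subgroup of finite index in the $F$-points of an adjoint semisimple group. It passes to direct products. By \eqref{eq:weyl} and restriction, it also passes to open subgroups of finite index.

Let $\cM\subset L^2(G)$ be the largest subrepresentation of $\lambda_G$ that is disjoint from $\gamma_G$. Property~\ref{roth} says that $\cM=0$.

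\begin{lemma}\label{lem:missing}
If $C\subset G$ is a compact subgroup with $L^2(G/C)\prec\gamma_G$, then $\cM^C=0$.
\end{lemma}
\begin{proof}
The projection onto $\cM$ is central in the group von Neumann algebra. So $\cM$ is stable under $f(g)\mapsto\overline{f(g^{-1})}$. This map sends $\cM^C$ into $\cM\cap L^2(G/C)$, which is zero.
\end{proof}

\subsection{Root subgroups}\label{sec:roots}

Fix a maximal split torus $A_0$, with centralizer $M_0$ and relative root system $\Sigma$. Let $\beta\in\Sigma$ be the highest root. The coroot $\beta^\vee$ defines a grading $\fg=\bigoplus_{i=-2}^2\fg(i)$ with $\fg(2)=\fg_\beta$. For a linear form $\xi$ we write $B_\xi(x,y)=\xi([x,y])$.

\begin{definition}
A \emph{polarization} for a maximal torus $T\subset M_0$ is a $\bT$-stable $F$-subspace $\fl\subset\fg(1)$ such that $[\fl,\fl]=0$ and $\dim\fl=\frac12\dim\fg(1)$.
\end{definition}

\begin{lemma}\label{lem:polar}\leavevmode
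\begin{enumerate}
\item For non-zero $\xi\in\fg(2)^*$, the form $B_\xi$ is non-degenerate on $\fg(1)$.
\item If $\fl$ is a polarization for $T$, then $\bT$ acts faithfully on the abelian subalgebra $\fl\oplus\fg(2)$.
\item If $\Sigma$ is reduced, there is an $M_0$-stable subspace which is a polarization for every $T\subset M_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\xi=\langle f,\cdot\rangle$ with $0\ne f\in\fg_{-\beta}$. The element $f$ lies in an $\mathfrak{sl}_2$-triple with neutral element $\beta^\vee$. Hence $\ad f\colon\fg(1)\to\fg(-1)$ is bijective.

(2) An element of the kernel preserves $B_\xi$ and is trivial on the Lagrangian $\fl$, so it is trivial on $\fg(1)/\fl$. As it is semisimple, it is trivial on $\fg(1)$. By duality it is trivial on all $\fg(i)$ with $i\ne0$. These spaces generate a non-zero ideal, hence generate $\fg$, and $\bG$ is adjoint.

(3) The map $\alpha\mapsto\beta-\alpha$ is an involution on the relative roots in $\fg(1)$. It has no fixed point, since $\beta/2\notin\Sigma$. Choose one root from each orbit, and let $\fl$ be the sum of their root spaces. The sum of two chosen roots has degree $2$ and differs from $\beta$, so it is not a root.
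\end{proof}

If $\Sigma$ is not reduced, write $\Sigma=\{\pm e_i,\pm2e_i,\pm e_i\pm e_j\}$ with $1\le i,j\le m$, and put
\begin{equation}\label{eq:siegel}
\fv=\bigoplus_i\fg_{e_i},\qquad\fz=\bigoplus_{i\le j}\fg_{e_i+e_j},\qquad N=\exp(\fv\oplus\fz).
\end{equation}
The subgroup $\exp\fz$ is central in $N$. For a maximal torus $T\subset M_0$, let $C_T$ be the kernel of its action on $\fz$. This group is compact, because $T/A_0$ is compact and $A_0$ acts on $\fz$ with finite kernel.

\subsection{Comparing induced representations}\label{sec:mackey}

Let $T\subset M_0$ be a maximal torus. Let $\fu$ be a $\bT$-stable abelian subalgebra consisting of nilpotent elements, on which $T$ acts with compact kernel. Let $\fu^*_\reg$ be the set of $\xi\in\fu^*$ that are non-zero on every root space of $\bT$ in $\fu\otimes\overline F$. This set is open and has full measure. The group $T$ acts properly on it, and every stabilizer equals the kernel.

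\begin{lemma}\label{lem:mackey}
Let $S\subset T$ be a closed subgroup, and let $C$ be the kernel of $S$ on $\fu$. Then $L^2(G/S)\approx L^2(G/C)$.
\end{lemma}
\begin{proof}
Put $Q=(S/C)\ltimes\exp\fu$. By induction in stages, it suffices to show that $\Ind_{S/C}^Q1\approx\lambda_Q$. Let $\rho_\xi$ be the representation of $Q$ induced from the character $\psi\circ\xi$ of $\exp\fu$. It depends only on the $S$-orbit of $\xi$, and $\lambda_Q=\int^\oplus_{\fu^*}\rho_\xi\,d\xi$.

Since $S/C$ acts freely and properly on $\fu^*_\reg$, there is a Borel transversal $Y$. Haar measure on $\fu^*_\reg\cong(S/C)\times Y$ is equivalent to the product of Haar measure on $S/C$ and a measure $\nu$ on $Y$. The Fourier transform now gives
\[
\Ind_{S/C}^Q1\cong L^2(\fu^*)\cong\int_Y^\oplus\rho_\xi\,d\nu(\xi).
\]
Thus $\lambda_Q$ is a multiple of $\Ind_{S/C}^Q1$.
\end{proof}

\begin{corollary}\label{cor:upper}
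We always have $\gamma_G\prec\lambda_G$. Property~\ref{roth} holds if and only if $\gamma_G\cong\lambda_G$. It holds whenever some maximal torus of $M_0$ has a polarization.
\end{corollary}
\begin{proof}
Let $T$ be any maximal torus. After conjugation, its split part $A$ lies in $A_0$. As $T/A$ is compact, $L^2(G/T)\subset L^2(G/A)$. Apply Lemma~\ref{lem:mackey} to $S=A$, with $\fu=\fl\oplus\fg(2)$ if $\Sigma$ is reduced and $\fu=\fz$ otherwise. The kernel is finite, so $L^2(G/A)\prec\lambda_G$. This proves the first claim.

We have $\gamma_G\cong\infty\cdot\gamma_G$ by \eqref{eq:weyl}. We have $\lambda_G\cong\infty\cdot\lambda_G$ by the Plancherel theorem, since tempered representations of $G$ are infinite-dimensional. This gives the second claim. The third follows from Lemma~\ref{lem:polar}(2) and Lemma~\ref{lem:mackey} with $S=T$.
\end{proof}

\section{Reduced root systems}

\subsection{Calculating $\gamma_G$}

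Lemma~\ref{lem:polar}(3) and Corollary~\ref{cor:upper} give:

\begin{proposition}\label{prop:reduced}
If $\Sigma$ is reduced, then $\gamma_G\cong\lambda_G$.
\end{proposition}

This covers all split groups, all complex groups, and all exceptional $p$-adic groups. It is a statement about almost every tempered representation. In the rest of this section $F$ is $p$-adic, and we consider individual smooth representations, which need not be unitary.

\subsection{Linear forms on smooth representations}

\begin{lemma}\label{lem:form}
Let $\pi$ be an irreducible smooth representation of $G$, let $T$ be any maximal torus, and let $\chi$ be a smooth character of $T$. Let $J\subset\ker\chi$ be a compact open subgroup. Suppose that there are $v\in\pi$ and $v^\vee\in\pi^\vee$ with $v^\vee(\pi(t)v)=1_J(t)$ for all $t\in T$. Then $\Hom_T(\pi,\chi)\ne0$.
\end{lemma}
\begin{proof}
Let $P=M_PN_P$ run over the finitely many maximal proper parabolic $F$-subgroups with $T\subset M_P$. Choose a non-compact central element $a_P$ of $M_P$; it lies in $T$. The Jacquet module $\pi_{N_P}$ has finite length, so it is killed by $Q_P(a_P)$ for some non-zero polynomial $Q_P$. Put $Q=\prod_PQ_P(a_P)\in\C[T]$, and for $w\in\pi$ put
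\[
\Phi(w)(t)=v^\vee(\pi(t)\pi(Q)w).
\]
The vector $\pi(Q)w$ is killed by averaging over some compact open subgroup $N_P'\subset N_P$. So $\Phi(w)(t)=0$ whenever $tN_P't^{-1}$ fixes $v^\vee$. For $t$ outside a compact set this holds for some $P$: make $t$ dominant, and choose $P$ according to a simple root whose value on $t$ is far from being a unit. Hence $\Phi$ is a $T$-equivariant map $\pi\to C_c^\infty(T)$.

Let $\mathcal R\subset C_c^\infty(T)$ be the summand on which the maximal compact subgroup of $T$ acts by $\chi$. Under convolution it is a Laurent polynomial ring. The projection $I$ of $\Phi(\pi)$ to $\mathcal R$ is an ideal. It is non-zero, because $\Phi(v)=Q\cdot1_J$, the projection of $1_J$ is a unit, and each $a_P$ acts by a non-constant monomial. By Nakayama's lemma, $I/\mathfrak mI\ne0$ for every maximal ideal $\mathfrak m$ of the domain $\mathcal R$. Take the ideal $\mathfrak m$ that corresponds to $\chi$.
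\end{proof}

\begin{theorem}\label{thm:smooth}
Suppose that $F$ is $p$-adic and $\Sigma$ is reduced. Let $\pi$ be an infinite-dimensional irreducible smooth representation of $G$. Then $\Hom_T(\pi,\chi)\ne0$ for every maximal torus $T\subset M_0$ and every smooth character $\chi$ of $T$.
\end{theorem}
\begin{proof}
Let $\fu=\fl\oplus\fg(2)$ with $\fl$ as in Lemma~\ref{lem:polar}(3). Let $\Xi$ be the set of $\xi\in\fu^*$ for which the twisted Jacquet module $\pi_{\exp\fu,\psi\circ\xi}$ is non-zero. It is stable under $M_0$ and $\exp\fg(1)$, which normalize $\fu$.

The conjugates of $\exp\fg(2)$ generate a subgroup of finite index, so $\exp\fg(2)$ acts non-trivially on $\pi$. Hence some $\xi\in\Xi$ is non-zero on $\fg(2)$. The $M_0$-module $\fg(2)$ is absolutely irreducible, since it is the space of invariants in $\fg$ of the unipotent radical of a minimal parabolic. By Zariski density, we may conjugate $\xi$ by $M_0$ so that it is non-zero on every absolute root space in $\fg(2)$. By Lemma~\ref{lem:polar}(1), conjugation by $\exp\fg(1)$ then changes $\xi|_\fl$ arbitrarily. So we may assume that $\xi\in\fu^*_\reg$.

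Choose $v_0\in\pi$ with non-zero image in the Jacquet module at $\xi$, and a compact open subgroup $J\subset\ker\chi$ fixing $v_0$. The action of $T$ on $\fu^*_\reg$ is free and proper. So $\xi$ has a $J$-stable compact open neighborhood $\cO$ with $t\cO\cap\cO=\emptyset$ for $t\notin J$. Let $e_\cO$ be the idempotent in $C_c^\infty(\exp\fu)$ with Fourier transform $1_\cO$. The vector $v=e_\cO v_0$ is non-zero and fixed by $J$. Choose $v^\vee\in\pi^\vee$ with $v^\vee(v)=1$ and $v^\vee\circ e_\cO=v^\vee$. Since $e_\cO e_{t\cO}=0$ for $t\notin J$, Lemma~\ref{lem:form} applies.
\end{proof}

\subsection{Generic representations}

For generic representations we can treat all maximal tori, including the elliptic ones. Here $\Sigma$ need not be reduced.

\begin{lemma}\label{lem:nilp}
Suppose that $\bG$ is quasi-split of absolute rank $r\ge2$. For every maximal torus $T$, there is a regular nilpotent element $X\in\fg$ orthogonal to $\ft$.
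\end{lemma}
\begin{proof}
We first work over $\overline F$. Let $s$ be the number of positive roots. For a Borel subalgebra $\fb$ and a simple root $\alpha$, let $\fp_\alpha\supset\fb$ be the corresponding parabolic subalgebra of semisimple rank one. The parabolics of this type form a variety of dimension $s-1$.

Consider the pairs $([Y],\fp_\alpha)$ with $[Y]\in\mathbb P(\ft)$ and $Y\in\fp_\alpha$. Stratify them by the centralizer $\mathbf M$ of $Y$. This is a proper Levi subgroup, say of semisimple rank $r'$ and with $s'$ positive roots. The parabolics containing $Y$ form a finite union of flag varieties of $\mathbf M$. So the stratum has dimension at most $r-r'-1+s'$. If we make $\mathbf M$ standard, then $r-r'$ simple roots and the highest root lie outside $\mathbf M$. Thus $s-s'>r-r'$, and each stratum has dimension less than $s-1$.

It follows that a general $\fb$ satisfies $\ft\cap\fp_\alpha=0$ for all $\alpha$. Since $\bG$ is quasi-split, we can choose such a $\fb$ over $F$. Then $\fp_\alpha\not\subset\fb+\ft$, so the subspace $(\fb+\ft)^\perp$ of the nilradical $\fb^\perp$ lies in none of the hyperplanes $\fp_\alpha^\perp$. A general $F$-point of this subspace has all its simple root components non-zero, and so is regular nilpotent.
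\end{proof}

\begin{theorem}\label{thm:generic}
Suppose that $F$ is $p$-adic and that $\bG\ne\PGL_2$ is quasi-split. Let $\pi$ be an irreducible generic representation of $G$. Then $\Hom_T(\pi,\chi)\ne0$ for every maximal torus $T$ and every smooth character $\chi$ of $T$.
\end{theorem}
\begin{proof}
Take $X$ as in Lemma~\ref{lem:nilp}. Its centralizer in $\bG$ is unipotent, so its stabilizer in $\bT$ is trivial. Hence the roots $\alpha$ of $\bT$ with $X_\alpha\ne0$ generate $X^*(\bT)$.

Fix a uniformizer $\varpi$ and a lattice $\cL\subset\fg$. Let $\cL^\vee$ be its dual for $\psi(\langle\,,\rangle)$. Below $n$ is large, and $O(\varpi^k)$ denotes an element of $\varpi^k\cL'$ for some lattice $\cL'$ independent of $n$. Put $K_n=\exp(\varpi^n\cL)$ and $X_n=\varpi^{c-2n}X$. For a large fixed $c$, the Campbell--Hausdorff formula shows that
\[
\kappa(\exp Y)=\psi(\langle X_n,Y\rangle)
\]
is a character of the group $K_n$.

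By the local character expansion \cite[Theorem~16.3]{HC}, the multiplicity of $\kappa$ in $\pi$ is $\sum_{\cO}c_\cO(\pi)\mu_\cO(X_n+\varpi^{-n}\cL^\vee)$, where $\cO$ runs over the nilpotent orbits. The regular nilpotent elements form a single $G$-orbit, and for large $n$ no other nilpotent orbit meets this coset. Its coefficient is non-zero because $\pi$ is generic \cite{Rodier,MW,Varma}. So $\kappa$ occurs in $\pi$.

Let $J$ be the set of $t\in T$ such that $\kappa$ and its conjugate by $t$ agree on $K_n\cap tK_nt^{-1}$. For $t\in J$ we have $tX_n-X_n\in\varpi^{-n}(\cL^\vee+t\cL^\vee)$. Taking root components gives
\[
|\alpha(t)-1|\le\mathrm{const}\cdot|\varpi|^n\max(1,|\alpha(t)|)\qquad\text{whenever }X_\alpha\ne0.
\]
Hence $t=\exp Z$ with $Z=O(\varpi^n)$. In particular $t$ normalizes $K_n$. So $J$ is the stabilizer of $\kappa$ in $T$. It is a compact open subgroup, and it lies in $\ker\chi$ for large $n$.

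Let $v_0$ be an eigenvector of $J$ in the $\kappa$-eigenspace of $\pi$. Its eigencharacter is trivial on $\exp(\ft\cap\varpi^n\cL)$, as $X\perp\ft$. It therefore has the form $\exp Z\mapsto\psi(\langle\zeta,Z\rangle)$ with $\zeta\in\ft$ and $\zeta=O(\varpi^{-n})$. Since $\ad X$ is injective on $\ft$, there is $Y=O(\varpi^n)$ with $\langle X_n,[Y,Z]\rangle=\langle\zeta,Z\rangle$ for all $Z\in\ft$. Put $g=\exp Y$. For $t=\exp Z\in J$ we have
\[
g^{-1}tg=t\exp\bigl([Z,Y]+O(\varpi^{3n})\bigr).
\]
The last factor lies in $K_n$, and $\kappa$ takes the value $\psi(-\langle\zeta,Z\rangle)$ on it. So $v=\pi(g)v_0$ is fixed by $J$.

The vector $v$ transforms under $K_n$ by the character $\kappa'$ attached to $X_n'=gX_n=X_n+O(\varpi^{-n})$. The estimate above applies equally to $\kappa'$. Moreover $tX_n'-X_n'=tX_n-X_n+O(1)$ for $t=\exp O(\varpi^n)$. Hence the set of $t\in T$ intertwining $\kappa'$ is again $J$. Choose $v^\vee$ in the $\kappa'^{-1}$-eigenspace of $\pi^\vee$ with $v^\vee(v)=1$. Then $v^\vee(\pi(t)v)=1_J(t)$, and Lemma~\ref{lem:form} applies.
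\end{proof}

\section{Non-reduced root systems}

From now on $\Sigma$ is not reduced, and we use the notation of \eqref{eq:siegel}.

\subsection{Preliminaries on classical groups}

By the classification \cite{Tits}, there are two possibilities. Either $G$ is one of the real groups $F_{4(-20)}$ and $E_{6(-14)}$, or $\bG$ is the adjoint group of $\rU(V)$, where $V$ is a hermitian or skew-hermitian space over $D$. Here $D$ is a quadratic field extension $E$ of $F$ or the quaternion division algebra, and $V$ has Witt index $m\ge1$ and anisotropic kernel $V_0\ne0$.

Over a $p$-adic field, the largest dimension of an anisotropic space is $2$ if $D=E$. It is $1$ for quaternionic hermitian spaces and $3$ for quaternionic skew-hermitian spaces \cite[Chapter~10]{Scharlau}.

In the classical case, $N$ is the unipotent radical of the stabilizer of a maximal isotropic subspace. An element $\xi\in\fz^*$ is an $m$-dimensional form $W_\xi$ of sign opposite to that of $V$. It is non-degenerate for almost all $\xi$. Up to a scalar,
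\[
(\fv,B_\xi)\cong V_0\otimes_DW_\xi
\]
with its usual symplectic form. Suppose that we are not in the quaternionic skew-hermitian case with $m=1$. Then the Levi factor $\mathrm{GL}_m(D)$ acts on $\fz$ with scalar kernel. So the kernel of $M_0$ on $\fz$ is $\rU(V_0)$, and the groups $C_T$ are exactly the maximal tori of $\rU(V_0)$.

\subsection{Calculating invariants under $C_T$}\label{sec:invariants}

By Lemma~\ref{lem:mackey} and Lemma~\ref{lem:missing},
\begin{equation}\label{eq:CT}
L^2(G/T)\approx L^2(G/C_T)\qquad\text{and}\qquad\cM^{C_T}=0
\end{equation}
for every maximal torus $T\subset M_0$.

\begin{lemma}\label{lem:heis}
Let $C=C_T$, and let $\xi\in\fz^*$ be such that $B_\xi$ is non-degenerate on $\fv$. Suppose that $\fv$ has a $C$-stable $B_\xi$-isotropic subspace $\fl$ on which $C$ acts faithfully. Let $\rho\ne0$ be a unitary representation of $C\ltimes N$ on which $\exp\fz$ acts by $\psi\circ\xi$. Then $\rho^C\ne0$.
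\end{lemma}
\begin{proof}
The map $x\mapsto\rho(\exp x)$ is a representation of the vector group $\fl$. Conjugation by $\exp\fv$ translates its spectral measure by arbitrary elements of $\fl^*$. So this measure is equivalent to Haar measure. The group $C$ is diagonalizable over $\overline F$ and acts faithfully, so it acts freely on an open subset of $\fl^*$ of full measure. By the imprimitivity theorem, $\rho|_C$ is a multiple of $L^2(C)$.
\end{proof}

\begin{proposition}\label{prop:positive}
Property~\ref{roth} holds in the following cases.
\begin{enumerate}
\item $V$ is quaternionic hermitian.
\item $F$ is $p$-adic, $D=E$, and either $m\ge3$ or $m=\dim V_0=2$.
\item $F$ is $p$-adic, $V$ is quaternionic skew-hermitian, and $m\ge2$.
\item $F$ is $p$-adic, $V$ is quaternionic skew-hermitian, $m=1$ and $\dim V_0=2$.
\item $G=F_{4(-20)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with (1)--(3). The subgroup $\exp\fz$ is central in $\rU(V_0)\ltimes N$, and $\cM\subset L^2(G)$. So the restriction of $\cM$ to $\rU(V_0)\ltimes N$ is a direct integral $\int^\oplus_{\fz^*}\rho_\xi\,d\xi$ with respect to Haar measure. The group $\rU(V_0)$ has finitely many conjugacy classes of maximal tori. By \eqref{eq:CT}, for almost all $\xi$ no maximal torus of $\rU(V_0)$ fixes a non-zero vector in $\rho_\xi$. It therefore suffices to find, for each non-degenerate $W_\xi$, a maximal torus $C$ and a subspace $\fl$ as in Lemma~\ref{lem:heis}.

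If $W_\xi$ has an isotropic vector $w\ne0$, take $\fl=V_0\otimes w$ and any $C$. This settles (3), and (2) when $m\ge3$.

Suppose that $D=E$ and $m=\dim V_0=2$. Choose a quadratic field extension $L\ne E$ of $F$. The norm groups of $L$ and $E$ differ. So hermitian lines over the field $L\otimes E$ give, by taking traces to $E$, planes of both discriminants. Realize $V_0$ in this way, and let $C$ be the unitary group of the line. The field $L$ splits every quaternion algebra over $F$, so $W_\xi\otimes L$ is isotropic. Take for $\fl$ an isotropic $(L\otimes E)$-line in $V_0\otimes W_\xi$.

In case (1), write $V_0=D^k$ with the form $\sum a_i\bar x_iy_i$, where $a_i\in F^\times$. Choose $w\in W_\xi$ whose length is a non-zero pure quaternion $\delta$. The symplectic form on $V_0\otimes w$ is a multiple of $\sum a_i\Trd(\delta\bar x_iy_i)$. Let $j\ne0$ be a pure quaternion anticommuting with $\delta$, and put $L=F(j)$. Then $\Trd(\delta L)=0$. So we can take $\fl=L^k\otimes w$ and $C=(L^1)^k$, where $L^1$ is the group of elements of norm one.

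In case (5), $M_0=\mathrm{Spin}(7)\times\R_{>0}$. The group $\mathrm{Spin}(7)$ acts on $\fz$ by the vector representation and on $\fv$ by the spin representation. So $C_T=\{\pm1\}$ acts on $\fv$ by scalars. For $\xi\ne0$, any line satisfies the hypothesis of Lemma~\ref{lem:heis}, and we conclude as before.

In case (4) we construct a polarization. Here $\bG$ has type ${}^2D_4$ and $\dim\fg(2)=1$. The simply connected cover of the derived group of $M_0$ is $\mathrm{Res}_{R/F}\SL_1(Q)$. Here $R=F\times L$, the field $L$ is quadratic over $F$, and $Q$ is a quaternion algebra over $R$. Over $\overline F$, the module $\fg(1)$ is the tensor product of the three standard representations.

Choose $a'\in L^\times$ whose norm is not a square in $F$. This is possible because the norms have index $2$ in $F^\times$ and the squares have index at least $4$. Put $a=(N_{L/F}a',a')\in R$. Neither component of $a$ is a square, so $R(\sqrt a)$ embeds in $Q$ and defines a maximal torus $T\subset M_0$. The eight roots of $\bT$ in $\fg(1)$ correspond, Galois-equivariantly, to the choices of square roots of the three conjugates of $a$. Keep the four choices whose product is $N_{L/F}a'$. They form a Galois-stable set, and no two of them are opposite. Two roots in $\fg(1)$ sum to a root only if the choices are opposite. So these four root spaces define a polarization, and Corollary~\ref{cor:upper} applies.
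\end{proof}

\subsection{Real groups}

Let $F=\R$. Fix a maximal torus $T_0\subset M_0$ and put $C=C_{T_0}$. Both groups are unique up to conjugacy.

\begin{lemma}\label{lem:real}
We have $\gamma_G\cong\infty\cdot L^2(G/C)$.
\end{lemma}
\begin{proof}
By \eqref{eq:weyl} and \eqref{eq:CT}, it suffices to show that $L^2(G/T)\prec L^2(G/C)$ for every maximal torus $T$. After conjugation, $\ft$ is obtained from $\ft_0$ by Cayley transforms in strongly orthogonal real roots \cite[\S VI.7]{Knapp}. Then the split part $A$ of $T$ lies in $A_0$, and $\ft$ lies in the sum of $\ft_0$ and the real root spaces.

The space $\fg_{e_i}$ has even dimension, by Lemma~\ref{lem:polar}(1). The non-real roots restricting to $e_i$ come in conjugate pairs, and at most one root restricting to $e_i$ is real. So no real root restricts to $\pm e_i$. On the other hand, $C$ acts trivially on $\fz$, on its dual, and hence on $\fg_{e_i-e_j}=[\fg_{e_i+e_j},\fg_{-2e_j}]$. Thus $C$ centralizes $\ft$, and $CA$ is a cocompact subgroup of $T$. Lemma~\ref{lem:mackey}, applied to $CA\subset T_0$, gives
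\[
L^2(G/T)\subset L^2(G/CA)\approx L^2(G/C).\qedhere
\]
\end{proof}

The Hermitian groups of non-tube type have Lie algebras $\mathfrak{su}(p,q)$ with $p>q\ge1$, $\mathfrak{so}^*(4m+2)$ with $m\ge2$, and $\mathfrak e_{6(-14)}$. These are exactly the real groups not covered by Propositions~\ref{prop:reduced} and~\ref{prop:positive}.

\begin{theorem}\label{thm:real}
Let $G$ be a connected non-compact simple Lie group with trivial center. Then $\gamma_G\cong\lambda_G$ if and only if $G$ is not Hermitian of non-tube type.

In the non-tube case, $\gamma_G$ is equivalent to the part of $\lambda_G$ carried by the representations with a non-zero $C$-fixed vector. Infinitely many discrete series representations do not occur in it.
\end{theorem}
\begin{proof}
By the results above and the Plancherel theorem, only the last sentence remains to be proved. Write $\fg_\C=\fp^-\oplus\fk_\C\oplus\fp^+$, and let $z$ be the central element of $\fk$ acting by $i$ on $\fp^+$. Let $\gamma_1,\dots,\gamma_m$ be Harish-Chandra's strongly orthogonal roots. Put $z'=\frac i2\sum\gamma_j^\vee$ and $y=z-z'$.

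By Moore's theorem \cite{Moore}, the eigenvalues of $\ad z'$ lie in $\{0,\pm i/2\}$ on $\fk_\C$ and in $\{i,i/2\}$ on $\fp^+$. The eigenvalue $i/2$ occurs on $\fp^+$ because $G$ is not of tube type. So $y$ centralizes the $i$-eigenspace of $\ad z'$. It also centralizes the subalgebras $\mathfrak{sl}_2$ attached to the $\gamma_j$. The Cayley transform therefore fixes $y$, and it carries this eigenspace to $\fz_\C$. Hence $y$ centralizes $A_0$ and $\fz$, and we may assume that $\exp(\R y)\subset C$.

For $k\ge1$, the square-integrable holomorphic sections of the $k$-th power of the canonical bundle of the symmetric space form a discrete series representation. Up to taking the dual, its underlying $\fk$-module is $\mathrm{Sym}(\fp^+)\otimes(\det\fp^+)^k$. The eigenvalues of $-iy$ on $\fp^+$ are $0$ and $1/2$, and the latter occurs. So all eigenvalues of $-iy$ on this module are positive, and there is no $C$-fixed vector.
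\end{proof}

\section{The four remaining $p$-adic families}\label{sec:four}

Let $F$ be $p$-adic. The groups not covered by Propositions~\ref{prop:reduced} and~\ref{prop:positive} are attached to the following spaces.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Family&$V$&$\dim V$&$m$&$\bG$\\ \hline
I&hermitian over $E$&$3$&$1$&$\PU_3$\\
II&quaternionic skew-hermitian&$3$&$1$&non-quasi-split $\PU_4$\\
III&quaternionic skew-hermitian&$5$&$1$&inner form of $D_5$\\
IV&hermitian over $E$&$5$&$2$&$\PU_5$\\ \hline
\end{tabular}
\end{center}
Hermitian spaces with $m=1$ and $\dim V_0=2$ give family II again, since $A_3=D_3$.

\subsection{Preliminaries on the Weil representation}

After scaling the form when $D=E$, we take $V$ to be skew-hermitian, of dimension $n$. Put $H=\rU(V)$, and let $Z$ be its subgroup of central scalars. Then $H/Z$ is open and of finite index in $G$. It equals $G$ if $D=E$ and $n$ is odd.

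Let $W$ be the anisotropic hermitian space over $D$ of largest dimension $d$. So $d=2$ if $D=E$, and $d=1$ otherwise. Let $\Omega_V$ be the Weil representation of $H\times\rU(W)$. Following \cite{Kudla}, we normalize the action of $H$ by restriction from $\rU(V\oplus V^-)$. We require the Siegel Levi subgroup to act in the Schr\"odinger model by its geometric action times a positive character.

A character of a split unitary group that is trivial on the Siegel Levi subgroup is trivial. So this normalization is compatible with orthogonal sums and with restriction of scalars. In the terminology of \cite[\S4]{SZ}, $\Omega_V$ is the anisotropic member of the anti-split Witt tower $\mathbf t^\circ$ of $H$. The member of dimension $2k$ of the split tower is the Schwartz space $\cS(V^k)$ with its natural action.

We use the following facts, which hold for either member $\rU(V')$ of a dual pair of type I.
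\begin{enumerate}
\item[(a)] Theta lifts have finite length. Occurrence persists up a Witt tower and always holds in the stable range. The first non-zero lift of a supercuspidal representation is supercuspidal \cite[Chapter~3]{MVW}.
\item[(b)] Let $n_{\mathbf t}(\pi)$ be the dimension at which $\pi$ first occurs in the tower $\mathbf t$. Let $d'$ be the largest dimension of an anisotropic space of sign opposite to $V'$. Then \cite[Theorem~1.10]{SZ}
\begin{equation}\label{eq:conservation}
n_{\mathbf t}(\pi)+n_{\mathbf t+\mathbf t^\circ}(\pi)=2\dim V'+d'.
\end{equation}
In particular, $n_{\mathbf t^\circ}(1)=2\dim V'+d'$.
\end{enumerate}

A maximal torus of $H$ is a product $T=\prod T_i$, corresponding to an orthogonal decomposition $V=\bigoplus V_i$. Here $T_i$ is the norm one group of a quadratic \'etale algebra over a field $F_i$, and $\dim_DV_i=[F_i:F]$. We call $T_i$ a \emph{field factor} if this algebra is a field. Otherwise $V_i$ is hyperbolic.

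\begin{lemma}\label{lem:odd}
If $n$ is odd, then every maximal torus $T$ of $H$ has a field factor $T_1$ with $[F_1:F]$ odd. For such a factor, $\Omega_{V_1}^{T_1}=0$, and hence $\Omega_V^{T_1}=0$ and $\Hom_T(\Omega_V,1)=0$.
\end{lemma}
\begin{proof}
Some $V_1$ has odd dimension, and so is not hyperbolic. As $[F_1:F]$ is odd, $D\otimes F_1$ is a division algebra and $W\otimes F_1$ is anisotropic. The space $V_1$ is a line over $D\otimes F_1$ with unitary group $T_1$. The restriction of $\Omega_{V_1}$ to $T_1$ is the representation $\Omega$ of this line over $F_1$. It does not contain the trivial character, since $n_{\mathbf t^\circ}(1)=2+d>d$. Finally, $\Omega_V|_{T_1}$ is a multiple of $\Omega_{V_1}$, and $T_1$ is compact.
\end{proof}

\begin{corollary}\label{cor:quasisplit}
Let $\bG$ be any quasi-split, adjoint, absolutely simple $p$-adic group. The following are equivalent.
\begin{enumerate}
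\item Every infinite-dimensional irreducible smooth representation $\pi$ of $G$ has $\Hom_T(\pi,1)\ne0$ for some maximal torus $T$.
\item $\bG$ is not $\PU_n$ with $n$ odd.
\end{enumerate}
\end{corollary}
\begin{proof}
If (2) holds, then $\Sigma$ is reduced and Theorem~\ref{thm:smooth} applies. Let $\bG=\PU_n$ with $n\ge3$ odd. The pair $(Z,\rU(V\otimes W))$ is in the stable range, so $\Omega_V^Z\ne0$. Since $\Omega_V$ is unitarizable and $\rU(W)$ is compact, (a) shows that $\Omega_V^Z$ has an irreducible direct summand $\pi$. In the mixed model, a long root group acts by multiplication by $\psi(t\langle w,w\rangle)$ on Schwartz functions of $w\in W$, so it fixes no non-zero vector. Hence $\pi$ is infinite-dimensional. By Lemma~\ref{lem:odd}, it violates (1).
\end{proof}

\subsection{The supercuspidal representations in $\Omega_V$}

\begin{lemma}\label{lem:exist}
In families I, II and III, $\Omega_V$ contains an irreducible supercuspidal representation of $H/Z$. In families I and II it contains infinitely many.
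\end{lemma}
\begin{proof}
We lift irreducible representations $\sigma$ of the compact group $\rU(W)$. The group $Z$ acts on $\Omega_V$ both through $H$ and through $\rU(W)$, and the two actions differ by a character. So the lift of $\sigma$ is trivial on $Z$ exactly when $\sigma$ has a certain central character. By (a), we need such $\sigma$ whose first occurrence is at $V$. A given representation of $H$ comes from only finitely many $\sigma$.

In family I, there are infinitely many $\sigma$ with the prescribed central character. Only finitely many of them occur with one of the two skew-hermitian lines, because the central character determines the corresponding character of $\rU(1)$. For the others, \eqref{eq:conservation} shows that both first occurrences are at dimension $3$.

In family II, the tower $\mathbf t$ of $V$ starts in dimension $1$. So $\mathbf t+\mathbf t^\circ$ starts with an anisotropic plane $V'$. The even and odd parts of the Weil representation of the compact group $\rU(V')\times\rU(W)$ are both infinite-dimensional. By (a), infinitely many $\sigma$ with either central character therefore have $n_{\mathbf t+\mathbf t^\circ}(\sigma)=2$. For these, \eqref{eq:conservation} gives $n_{\mathbf t}(\sigma)=3$.

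In family III, normalize the action of $\rU(W)$ as in Appendix~\ref{app}. Then $V$ lies in the anti-split tower of $\rU(W)$. The trivial representation first occurs in this tower at dimension $2+3=5$. Its lift is trivial on $Z$ by Lemma~\ref{lem:sign}.
\end{proof}

\begin{proposition}\label{prop:three}
In families I, II and III, an irreducible supercuspidal representation $\pi$ of $H/Z$ embeds in $\gamma_{H/Z}$ if and only if it does not occur in $\Omega_V$.
\end{proposition}
\begin{proof}
An embedding of $\pi$ in $L^2(H/T)$ gives a non-zero $T$-invariant linear form on the smooth vectors. By Lemma~\ref{lem:odd}, there is none if $\pi$ occurs in $\Omega_V$.

For the converse, we first show that $\mathrm{SO}(V')$ has Property~\ref{roth} when $V'$ is an anisotropic ternary quadratic space. Extend an irreducible representation to $\rho$ on $\mathrm O(V')$. By \eqref{eq:conservation}, the first occurrences of $\rho$ and $\rho\otimes\det$ are even integers with sum $6$. So one of the two representations occurs in $\cS(V')$. Hence $\rho$ has a non-zero vector fixed by the stabilizer in $\mathrm{SO}(V')$ of a non-zero point of $V'$. This stabilizer is a maximal torus.

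Now suppose that $\pi$ does not occur in $\Omega_V$. Then $n_{\mathbf t^\circ}(\pi)\ge d+2$, so $\pi$ is a quotient of $\cS(V^{n-1})$ by \eqref{eq:conservation}. Being supercuspidal, it is also a subrepresentation. Evaluating at a general point shows that $\pi$ has a non-zero vector fixed by $\rU(\ell)$, for some anisotropic line $\ell\subset V$. Put $H'=\rU(\ell^\perp)$, with central scalars $Z'$. Then
\[
\pi\subset L^2(H/\rU(\ell)Z)=\Ind_{\rU(\ell)\times H'}^H(1\boxtimes\lambda_{H'/Z'}).
\]
In families I and II, the adjoint group of $H'$ is a product of forms of $\PGL_2$, over $F$ or over a quadratic extension. In family III it is isotropic of type $D_4$. So $H'/Z'$ has Property~\ref{roth}, by the previous paragraph and Propositions~\ref{prop:reduced} and~\ref{prop:positive}. Hence $\pi$ embeds in $L^2(H/(\rU(\ell)\times T'))$ for some maximal torus $T'$ of $H'$. The group $\rU(\ell)\times T'$ is a maximal torus of $H$.
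\end{proof}

\subsection{A supercuspidal representation of $\PU_5$}

Suppose that $p$ is odd and that $D=E$ is unramified. Let $q$ be the order of the residue field of $F$. A \emph{vertex lattice} of type $(a,b)$ in $V$ is a lattice $\Lambda$ with $\varpi\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$, such that $\Lambda/\varpi\Lambda^\vee$ and $\Lambda^\vee/\Lambda$ have dimensions $a$ and $b$ over $\mathbb F_{q^2}$. Its stabilizer $K$ has reductive quotient $\rU_a(q)\times\rU_b(q)$. The parities of $a$ and $b$ depend only on $V$. They are additive, and both are even if $V$ is hyperbolic.

Let $\omega_k$ be the Weil representation of $\rU_k(q)$ from \cite{Gerardin}. It restricts to $\omega_i\boxtimes\omega_{k-i}$, and $\omega_1$ is the sum of the non-trivial characters of $\rU_1(q)$. We write $[\alpha]$ for the part with central character $\alpha$. The representations $\omega_3[1]$, and $\omega_2[\alpha]$ for $\alpha\ne1$, are irreducible and cuspidal.

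Split $W$ into two lines. This gives $\Omega_V=\omega_V'\otimes\omega_V''$, where both factors are normalized by Kudla's splitting for the unramified quadratic character of $E^\times$. For a character $\eta$ of a field factor, let $c(\eta)$ be the conductor exponent of $x\mapsto\eta(x/\bar x)$.

\begin{lemma}\label{lem:lattice}
For a suitable ordering of the two lines, the following hold.
\begin{enumerate}
\item $\omega_V'|_K$ contains $\omega_a\boxtimes1$, and $\omega_V''|_K$ contains $1\boxtimes\omega_b$.
\item Suppose that $T$ consists of one field factor. Then $\eta$ occurs in $\omega_V'$ if and only if $c(\eta)\equiv a\pmod 2$. It occurs in $\omega_V''$ if and only if $c(\eta)\equiv b\pmod2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry we treat only $\omega'_V$. The generalized lattice model \cite{MVW} gives (1) up to a twist by a character $\chi$ of $K$. Both splittings take values in the eightfold metaplectic cover. So $\chi$ has order dividing $8$, and it factors through the determinants of the reductive quotient.

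Let $V$ be a line. By epsilon dichotomy \cite[Theorem~6.1]{HKS}, each $\eta$ occurs for exactly one of the two isometry classes of $V$, according to a root number. For unramified $E$ this root number is a constant times $(-1)^{c(\eta)}$ \cite[Proposition~3.1]{GGP}. If $a=1$, then $q\ge3$ distinct characters with $c(\eta)\le1$ occur. So the parity that occurs is odd for $a=1$ and even for $a=0$. In both cases this forces $\chi=1$. Splitting $\Lambda$ into lines now gives (1) in general.

For (2), apply the case of a line over the field $F_1$. The residue degree of $F_1/F$ is odd, since $E\otimes F_1$ is a field. So the splitting character stays unramified quadratic, and the dimension of the finite hermitian space in the lattice model has the same parity over $F$ as over $F_1$.
\end{proof}

We also use the following consequence of Mackey's formula.
\begin{itemize}
\item[$(*)$] Let $\kappa$ be inflated to $K$ from an irreducible cuspidal representation. A character $\eta$ of $T$ is a quotient of $\cInd_K^{H}\kappa$ if and only if $\eta|_{T\cap K}$ occurs in $\kappa$, after conjugating $(T,\eta)$. In that case $\eta$ is a quotient of every smooth representation of $H$ containing $\kappa$.
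\end{itemize}
The last sentence holds because $\cInd_K^H\kappa$ is irreducible and supercuspidal, and so is a direct summand of any such representation.

Now let $\dim V=5$. After scaling, $V$ has a vertex lattice $\Lambda$ of type $(3,2)$. Choose a character $\theta$ of $\rU_1(q)$ with $\theta^2\ne1$, and put
\begin{equation}\label{eq:pitheta}
\tau=\omega_2[\theta^2]\otimes(\theta^{-1}\circ\det),\qquad\kappa=\omega_3[1]\boxtimes\tau,\qquad\pi_\theta=\cInd_K^H\kappa.
\end{equation}
The representation $\tau$ has trivial central character. So its weights on $\rU_1(q)\times\rU_1(q)$ have the form $(\mu,\mu^{-1})$, and $\pi_\theta$ is a supercuspidal representation of $G=H/Z$.

\begin{proposition}\label{prop:five}
We have $\Hom_T(\pi_\theta,1)=0$ for every maximal torus $T$ of $H$.
\end{proposition}
\begin{proof}
Suppose not. After conjugation, $T\cap K$ fixes a non-zero vector in $\kappa$. Let $\nu$ be the character $\theta\circ\det$ of the quotient $\rU_2(q)$ of $K$. By Lemma~\ref{lem:lattice}(1), $\kappa\otimes\nu$ occurs in $\omega'_V[1]\otimes\omega''_V[\theta^2]\subset\Omega_V$. By $(*)$, every character $\eta$ of $T$ extending $\nu|_{T\cap K}$ is a quotient of $\omega'_V[1]\otimes\omega''_V[\theta^2]$.

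Write $T=T_1\times T_2$ and $V=V_1\oplus V_2$, where $T_1$ is a field factor of odd degree. If $\nu$ were trivial on $T_1\cap K$, we could choose $\eta$ trivial on $T_1$, contrary to Lemma~\ref{lem:odd}. So there is $t\in T_1\cap K$ with $\nu(t)\ne1$. We may take $t$ of finite order prime to $p$. The average of the powers of $t$ is the projection onto $V_2$, and it preserves $\Lambda$. Hence $\Lambda=\Lambda_1\oplus\Lambda_2$ with $\Lambda_i\subset V_i$.

Let $K_i$ be the stabilizer of $\Lambda_i$. The norm one scalars of $V_i$ lie in $T_i\cap K_i$. The type $(a_1,b_1)$ of $\Lambda_1$ has $a_1+b_1$ odd, and $b_1\ge1$ because $\nu(t)\ne1$. There are four cases.
\begin{enumerate}
\item Type $(3,2)$. Then $T=T_1$, and we can choose $\eta$ with $c(\eta)\le1$. We have $\eta=\eta'\eta''$, where $\eta'$ occurs in $\omega_V'[1]$ and $\eta''$ occurs in $\omega_V''[\theta^2]$. By Lemma~\ref{lem:lattice}(2), $c(\eta')$ is odd and $c(\eta'')$ is even. As $\theta^2\ne1$, we have $c(\eta'')\ge2$. So $c(\eta)=\max(c(\eta'),c(\eta''))\ge2$, a contradiction.

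\item Type $(1,2)$. Then $\Lambda_2$ has type $(2,0)$. The restriction of $\omega_3[1]$ is $\bigoplus_{\alpha\ne1}\alpha\boxtimes\omega_2[\alpha^{-1}]$. So the scalars of $V_2$ fix no non-zero vector in $\kappa$, a contradiction.

\item Type $(2,1)$. The restriction of $\kappa$ to $K_1\times K_2$ is a sum of representations
\[
(\omega_2[\alpha^{-1}]\boxtimes\mu)\boxtimes(\alpha\boxtimes\mu^{-1}),\qquad\alpha\ne1.
\]
Invariance under the scalars of $V_2$ forces $\mu=\alpha$. So $T_1\cap K_1$ fixes a non-zero vector in $\omega_2[\alpha^{-1}]\boxtimes\alpha$. This representation is cuspidal, and it occurs in $\Omega_{V_1}$ by Lemma~\ref{lem:lattice}(1). By $(*)$ we get $\Omega_{V_1}^{T_1}\ne0$, contrary to Lemma~\ref{lem:odd}.

\item Type $(0,1)$. The restriction of $\kappa$ to $K_1\times K_2$ is a sum of representations $\mu\boxtimes(\omega_3[1]\boxtimes\mu^{-1})$. Invariance under the scalars of $V_1$ forces $\mu=1$. So $T_2\cap K_2$ fixes a non-zero vector in $\omega_3[1]\boxtimes1$, which is cuspidal and occurs in $\omega'_{V_2}$. By $(*)$, the trivial character of $T_2$ is a quotient of $\omega'_{V_2}$. By Lemma~\ref{lem:lattice}(2), the invariant $a$ is even for each field factor of $T_2$. It is also even for the other factors. But $\Lambda_2$ has type $(3,1)$, a contradiction.\qedhere
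\end{enumerate}
\end{proof}

Putting these results together, we obtain:

\begin{theorem}\label{thm:padic}
Let $\bG$ be an adjoint, absolutely simple, isotropic group over a $p$-adic field $F$, and let $G=\bG(F)$.
\begin{enumerate}
\item If $\bG$ is not in families I--IV, then $\gamma_G\cong\lambda_G$.
\item If $\bG$ is in family I, II or III, then $\gamma_G\not\cong\lambda_G$.
\item If $\bG$ is in family IV, with $E/F$ unramified and $p$ odd, then $\gamma_G\not\cong\lambda_G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Propositions~\ref{prop:reduced} and~\ref{prop:positive} and Corollary~\ref{cor:upper}. In (2), Lemma~\ref{lem:exist} and Proposition~\ref{prop:three} give a subrepresentation of $\lambda_{H/Z}$ that does not embed in $\gamma_{H/Z}$. So Property~\ref{roth} fails for $H/Z$, and hence for $G$. In (3), the representation $\pi_\theta$ of \eqref{eq:pitheta} embeds in $\lambda_G$. It does not embed in $\gamma_G$, by \eqref{eq:weyl} and Proposition~\ref{prop:five}.
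\end{proof}

\begin{remark}
We do not know whether $\gamma_G\cong\lambda_G$ for $\PU_5$ when $E/F$ is ramified or $p=2$.
\end{remark}

\appendix

\section{The central character in family III}\label{app}

\subsection{Calculating the action of $-1$}

Let $D$ be the quaternion division algebra over a $p$-adic field $F$, and let $(\,,)$ be the Hilbert symbol. Let $V$ be an orthogonal sum of lines with forms $\bar x\delta_iy$, and put $\Delta(V)=\prod\delta_i^2\in F^\times$. If the anisotropic kernel of $V$ has dimension $3$, then $\Delta(V)$ is a square \cite[Chapter~10]{Scharlau}.

The group $\rU(W\oplus W^-)$ is perfect, so its Weil representation is unique. We let $\rU(W)$ act on $\Omega_V$ by restriction. In the Schr\"odinger model, an element $g$ of the Siegel Levi subgroup $D^\times$ acts by its geometric action times $(\Delta(V),\Nrd g)$ times a positive number \cite[\S2.2]{SZ}.

\begin{lemma}\label{lem:sign}
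The actions of $-1\in\rU(V)$ and $-1\in\rU(W)$ on $\Omega_V$ differ by the sign $(\Delta(V),-1)$. In particular, they agree in family III.
\end{lemma}
\begin{proof}
Both normalizations are multiplicative in $V$. So we may assume that $V$ is a line with form $\bar x\delta y$. Put $a=\delta^2$ and $L=F(\delta)$. Write $D=L\oplus jL$, with $j\delta=-\delta j$ and $j^2=b$. Then $(a,b)=-1$.

The doubled groups $\rU(V\oplus V^-)$ and $\rU(W\oplus W^-)$ act on the same Schr\"odinger model $\cS(D)$. Their elements $(-1,1)$ define the same symplectic transformation $s$, which exchanges the diagonal and antidiagonal Lagrangians. So in each group $(s\phi)(0)=c\int\phi$, for a fixed Haar measure and a constant $c$ of absolute value one. We need the ratio of the two constants $c_V$ and $c_W$.

In suitable isotropic bases, each doubled group contains the copy of $\SL_2(F)$ formed by the matrices $\begin{pmatrix}\alpha_1&\alpha_2\delta\\ \alpha_3\delta^{-1}&\alpha_4\end{pmatrix}$ with $\alpha_i\in F$. It acts through the Weil representation of a quadratic form on $D$. Up to scalars, this form is $\Nrd(x)$ for $V$, and $\Trd(\delta\bar x\delta x)$ for $W$. The element $s$ is the Weyl element of this $\SL_2(F)$ times a Levi element in $F^\times\delta$. The Levi element contributes no sign, because $(a,\Nrd\delta)=(a,-a)=1$. So $c$ is the Weil index of the quadratic form.

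The Weil index of a multiple of the norm form of a quaternion algebra is $1$ if the algebra is split, and $-1$ otherwise \cite{Weil}. Thus $c_V=-1$. For $x=u+jv$ with $u,v\in L$, we have
\[
\Trd(\delta\bar x\delta x)=2a\bigl(N_{L/F}(u)+bN_{L/F}(v)\bigr).
\]
Thus $c_W=(a,-b)=-(a,-1)$, and the ratio is $(a,-1)$.
\end{proof}

\end{document}
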